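\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fK}{{\mathfrak k}}
\newcommand{\fU}{{\mathfrak u}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
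\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hilbert schemes of space curves are hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14H50, 14L24, 53C26, 53C28}

\begin{abstract}
We describe one-dimensional subschemes of $\oP^3\backslash\oP^1$ by linear matrix polynomials which satisfy the ADHM equation up to homotopy. It follows that, for every degree and every genus, the whole Hilbert scheme is isomorphic, as a scheme, to a complexified hyperk\"ahler quotient of an open subset of a vector space by a linear action of a nonreductive group. This extends a theorem of Bielawski and Peternell on nonplanar curves of genus $0$. We also construct the quotient by invariant theory, and we prove that in general no reductive group can be used.
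\end{abstract}

\maketitle
\thispagestyle{empty}

Let $\pi:Z=\oP^3\backslash\oP^1\to\oP^1$ be the twistor space of $\oR^4$. A curve in $Z$ is called cohomologically stable if its normal sheaf satisfies $h^0(\sN(-2))=0$. Bielawski \cite{Bi} showed that such curves of degree $d$ and genus $g$ form a complexified hyperk\"ahler manifold. For nonplanar curves of genus $0$, Bielawski and Peternell \cite[Thm.~5.6]{BP} realised this manifold as a complexified hyperk\"ahler quotient of a flat space by a nonreductive group, and the signature of its real form was found in \cite{BZ}. The construction in \cite{BP} rests on the splitting $\pi_\ast\sO_C\simeq\sO\oplus\sO(-1)^{\oplus(d-1)}$. In higher genus the splitting type can jump, and the commuting matrix polynomials attached to a curve have the wrong degrees to form a hyperk\"ahler vector space. It is suggested in \cite[\S3.1]{BP} that quotients of a more general geometry would then be needed.

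We show here that hyperk\"ahler quotients suffice in all cases. For every $d\geq1$ and every $g$, the Hilbert scheme of all projective subschemes of $Z$ with Hilbert polynomial $dn+1-g$ is isomorphic, as a scheme, to a complexified hyperk\"ahler quotient of an explicit open subset of a vector space (Theorem \ref{main}). The subschemes may be planar, disconnected, nonreduced or obstructed, and they may have embedded or isolated points. The quotient is nondegenerate exactly at the cohomologically stable curves, and there its geometry is that of \cite{Bi}. The idea is to replace $\pi_\ast\sO_C$ by a linear resolution. All matrices then become linear polynomials, but they commute only up to homotopy. This homotopy is the symplectic partner of the differential of the resolution, and the freedom in lifting maps to the resolution is the unipotent radical of the group.

In \cite[Rem.~5.7]{BP} it is asked whether the scheme structure of the quotient can be obtained from nonreductive invariant theory. For the quotient constructed here the answer is yes, in every genus (Theorem \ref{git}). We also obtain the real forms (Theorem \ref{real}). Finally, one may hope to make the group reductive, as it is for instantons. We prove that this is impossible for every $g\geq0$ and $d\geq g+7$, even if the vector space is replaced by an arbitrary complexified hyperk\"ahler manifold (Theorem \ref{nonred}).

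Several ingredients are known. ADHM data with values in sheaves on a curve were studied by Diaconescu \cite{Dia}. The resolution is Beilinson's \cite{Bei}. It was applied to Quot schemes of $\oP^1$ by Str\o mme \cite{Str}, and recently by Tamagni \cite{Tam} to present spaces of quasimaps to quiver varieties as critical loci. ADHM data which are linear in the twistor parameter, with no homotopies, describe instanton sheaves on $\oP^3$ \cite{FJ}, and were interpreted as reductive quotients in \cite{HL,JV}.

The paper is organised as follows. Section 1 collects facts about Hilbert schemes and matrix pencils. In \S2 we introduce the ADHM equation up to homotopy and show that it is a moment map equation. Section 3 concerns complexified hyperk\"ahler quotients in general. The main theorem, its invariant-theoretic form and its real forms are proved in \S4, and \S5 deals with reductive groups.

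\begin{remark}
Schemes are of finite type over $\cx$. The word {\em curve} is reserved for projective Cohen-Macaulay schemes of pure dimension $1$. We use coordinates $[x,y,t_0,t_1]$ on $\oP^3$, with $Z=\{t=(t_0,t_1)\neq0\}$ and $\pi[x,y,t]=[t]$. The space of forms of degree $k$ in $t$ is denoted by $S_k$.
\end{remark}

\section{Hilbert schemes and matrix pencils}

We shall use the following results from \cite[Thm.~1.9, Prop.~2.8, Ch.~3]{Nak}.

\begin{theorem}[Nakajima]\label{nak}
Consider the scheme of solutions of
\begin{equation}\label{adhm}
[X,Y]+ij=0,\qquad X,Y\in\End(\cx^d),\quad i:\cx\to\cx^d,\quad j:\cx^d\to\cx,
\end{equation}
such that $i(1)$ is cyclic for $(X,Y)$. It is smooth, $j$ vanishes on it, and it is a principal $GL(d,\cx)$-bundle over $(\cx^2)^{[d]}$. The form $\tr(dX\wedge dY+di\wedge dj)$ descends to the symplectic form $\omega^{[d]}$ induced by $dx\wedge dy$.
\end{theorem}

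\subsection{Pencils}
Let $T$ be a scheme and $\pr:\oP^1\times T\to T$ the projection. A {\em pencil} over $T$ is a pair of vector bundles $V_-,V_+$ on $T$ with an element $\alpha\in\Hom(V_-,V_+)\otimes S_1$. We view it as a map $V_-\otimes\sO(-1)\to V_+\otimes\sO$ on $\oP^1\times T$, and call it {\em injective} if it is an injective map of sheaves on each fibre of $\pr$. The next statement is standard (cf.\ \cite{Bei,Str}).

\begin{proposition}\label{beil}
The functor $\alpha\mapsto F=\Coker\alpha$ is an equivalence between injective pencils over $T$ and $T$-flat coherent sheaves $F$ on $\oP^1\times T$ such that $H^1(F(-1))=0$ on each fibre of $\pr$. Its inverse is given by $V_-=\pr_\ast F(-1)$ and $V_+=\pr_\ast F$, with $\alpha(t)$ the multiplication by the linear form $\det(t,\cdot)\in S_1$.
\end{proposition}
\begin{proof}
By the local criterion of flatness, an injective pencil is an injective map of sheaves with $T$-flat cokernel. Since $\sO(-1)$ has no cohomology, $H^1(F(-1))=0$ on the fibres, and maps between cokernels lift uniquely to the pencils. Conversely, given $F$, the equation of the diagonal yields an exact sequence
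$$0\to\sO(-1)\boxtimes F(-1)\to\sO\boxtimes F\to F\to0$$
on $\oP^1\times(\oP^1\times T)$, the last term being supported on the diagonal. Push it forward along the second $\oP^1$. The higher direct images vanish, and $\pr_\ast F(-1)$, $\pr_\ast F$ are locally free and commute with base change. The result is an injective pencil with cokernel $F$.
\end{proof}

A {\em chain map of degree $k$} from a pencil $\alpha$ to a pencil $\alpha'$ is a pair $\psi_\pm\in\Hom(V_\pm,V'_\pm)\otimes S_k$ with $\psi_+\alpha=\alpha'\psi_-$. It induces a map of cokernels $\bar\psi:F\to F'(k)$.

\begin{lemma}\label{lift}
Let $T$ be affine, and let $\alpha,\alpha'$ be pencils over $T$ with $\alpha'$ injective.
\begin{itemize}
\item[(i)] Every map $F\to F'(1)$ is induced by a chain map of degree $1$.
\item[(ii)] If $\psi$ is a chain map of degree $k\geq1$ and $\bar\psi=0$, then $\psi_+=\alpha'h$ and $\psi_-=h\alpha$ for a unique $h\in\Hom(V_+,V'_-)\otimes S_{k-1}$.
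\end{itemize}
\end{lemma}
\begin{proof}
The map $V_+\otimes\sO\to F'(1)$ lifts to $\psi_+:V_+\otimes\sO\to V'_+\otimes\sO(1)$, because $H^1(\oP^1,\sO)=0$. Then $\psi_+\alpha$ factors through $\alpha'$, which gives $\psi_-$. In (ii), $\psi_+$ factors uniquely as $\alpha'h$, and $\alpha'\psi_-=\alpha'h\alpha$ implies $\psi_-=h\alpha$.
\end{proof}

\subsection{Subschemes of $Z$}\label{subschemes}
Fix integers $d\geq1$ and $g$. Let $\sH=\sH_{d,g}$ be the open subscheme of the Hilbert scheme of $\oP^3$ parametrising all subschemes which lie in $Z$ and have Hilbert polynomial $dn+1-g$.

The map $\pi$ is affine, and $\pi_\ast\sO_Z$ is the symmetric algebra of $\sO(-1)^{\oplus2}$. Hence $C\mapsto E=\pi_\ast\sO_C$ identifies $T$-points of $\sH$ with isomorphism classes of the following data: a $T$-flat coherent sheaf $E$ on $\oP^1\times T$ with Hilbert polynomial $dn+1-g$, two commuting maps $x,y:E\to E(1)$, and a section $1$ which generates $E$ under $x$ and $y$.

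\begin{lemma}\label{vanish}
Let $F$ be a coherent sheaf of rank $d$ on $\oP^1$ with maps $e:\sO(d-1)\to F$ and $x,y:F\to F(1)$, which need not commute. If $F_1\subset F$ is the subsheaf generated by the image of $e$ under $x$ and $y$, then $H^1(F_1(-1))=0$.
\end{lemma}
\begin{proof}
A word of length $k$ in $x,y$, applied to $e$, is a map $\sO(d-1-k)\to F_1$. At the generic point, the span of the words of length at most $k$ grows strictly with $k$ until it equals $F_1$. Thus the words of length at most $d-1$ span a globally generated subsheaf of $F_1$ with torsion quotient. For both this subsheaf and the quotient, the twist by $\sO(-1)$ has no $H^1$.
\end{proof}

Proposition \ref{beil} therefore applies to $F=E(d-1)$ for every family in $\sH$. The resulting pencil has ranks
\begin{equation}\label{ab}
a=h^0(\sO_C(d-2))=(d-1)^2-g,\qquad b=h^0(\sO_C(d-1))=a+d.
\end{equation}
In particular $\sH$ is empty if $g>(d-1)^2$, and from now on we assume $a\geq0$.

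\section{The ADHM equation up to homotopy}\label{homotopy}

Fix graded vector spaces $V=V_-\oplus V_+$ and $W=W_-\oplus W_+$ with
$$\dim V_-=a,\quad\dim V_+=b,\quad\dim W_-=d,\quad\dim W_+=d+1.$$
All maps between them are regarded as endomorphisms of $D=V\oplus W$. Such a map is {\em even} if it preserves $D_-$ and $D_+$, {\em raising} if it lies in $\Hom(D_-,D_+)$, and {\em lowering} if it lies in $\Hom(D_+,D_-)$. We write $\{\phi,\psi\}=\phi\psi+\psi\phi$ and $\str=\tr_{D_+}-\tr_{D_-}$. Thus $\str\phi\psi=\str\psi\phi$ for even maps, while $\str\phi\psi=-\str\psi\phi$ if $\phi$ is raising and $\psi$ is lowering.

Let $R$ be the vector space of sextuples $v=(\alpha,\beta,X,Y,i,j)$, where
\begin{itemize}
\item $\alpha=\alpha_V\oplus\alpha_W\in\End V\oplus\End W$ is raising;
\item $\beta=\beta_V\oplus\beta_W\in\End V\oplus\End W$ is lowering;
\item $X,Y\in\End V$, $i\in\Hom(W,V)$ and $j\in\Hom(V,W)$ are even.
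\end{itemize}
It carries the symplectic form
\begin{equation}\label{omega}
\omega(v,v')=\str\bigl(XY'-X'Y+ij'-i'j-\alpha\beta'+\alpha'\beta\bigr).
\end{equation}
The group $K=GL(V_-)\times GL(V_+)\times GL(W_-)\times GL(W_+)$ acts on $R$ by conjugation, and the scalars $\cx^\ast\subset K$ act trivially. Let $U$ be the additive group of quadruples $u=(p,q,r,s)$ of lowering maps, with $p,q\in\End V$, $r\in\Hom(W,V)$ and $s\in\Hom(V,W)$. We let $u$ fix $\alpha$ and act on the other components by
\begin{equation}\label{action}
\begin{gathered}
(X,Y,i,j)\mapsto\bigl(X+\{\alpha,p\},\;Y+\{\alpha,q\},\;i+\{\alpha,r\},\;j+\{\alpha,s\}\bigr),\\
\beta\mapsto\beta+[X,q]+[p,Y]+[i,s]+[r,j]+p\alpha q-q\alpha p+r\alpha s-s\alpha r.
\end{gathered}
\end{equation}
The group $K$ acts on $U$ by conjugation, and we set
$$G=(K/\cx^\ast)\ltimes U.$$

\begin{lemma}\label{moment}
These formulae define a linear symplectic action of $G$ on $R$. The zero scheme of its moment map $\nu:R\to\g^\ast$, $\langle\nu(v),\rho\rangle=\frac12\omega(\rho v,v)$, is defined by
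\begin{equation}\label{hadhm}
[\alpha,X]=[\alpha,Y]=[\alpha,i]=[\alpha,j]=0,\qquad[X,Y]+[i,j]=\{\alpha,\beta\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_u\in\End R$ consist of the terms of \eqref{action} which are linear in $u$. A product of two lowering maps is zero. Hence the only nonzero component of $\rho_u\rho_{u'}v$ is the $\beta$-component
$$p\alpha q'+p'\alpha q-q\alpha p'-q'\alpha p+r\alpha s'+r'\alpha s-s\alpha r'-s'\alpha r.$$
It follows that the $\rho_u$ commute, that $\rho_u^3=0$, and that \eqref{action} is $\exp\rho_u$. The map $u\mapsto\rho_u$ is $K$-equivariant, so $G$ acts. The sign rules for $\str$ give $\omega(\rho_uv,v')=\vartheta(v,v')+\vartheta(v',v)$, where
$$\vartheta(v,v')=\str\bigl(p[\alpha,Y']-q[\alpha,X']+r[\alpha,j']-s[\alpha,i']\bigr).$$
Thus $\rho_u$ is infinitesimally symplectic, with Hamiltonian $\vartheta(v,v)$. The group $K$ clearly preserves $\omega$, and the Hamiltonian of $\xi\in\fK$ is $\str\xi\bigl([X,Y]+[i,j]-\{\alpha,\beta\}\bigr)$. These Hamiltonians span the same space as the matrix entries of \eqref{hadhm}.
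\end{proof}

Let $R^\circ\subset R$ be the open set where $\alpha:D_-\to D_+$ is injective and
\begin{equation}\label{cyclic}
\text{no proper $X,Y$-invariant subspace of $V_+$ contains $\alpha V_-+iW_+$.}
\end{equation}
Both conditions are $G$-invariant, since $U$ changes the restrictions of $X,Y,i$ to $D_+$ by maps with values in $\alpha V_-$. At a point of $\nu^{-1}(0)\cap R^\circ$, the maps $X,Y,i,j$ induce maps $\bar X,\bar Y,\bar\imath,\bar\jmath$ between $V_+/\alpha V_-\simeq\cx^d$ and $W_+/\alpha W_-\simeq\cx$. These form a cyclic solution of \eqref{adhm}, and we obtain a $G$-invariant morphism
$$\phi:\nu^{-1}(0)\cap R^\circ\to(\cx^2)^{[d]}.$$
It intertwines scalar multiplication on $R$ with that on $\cx^2$.

\begin{proposition}\label{fibre}
At each $v\in\nu^{-1}(0)\cap R^\circ$, the differential of $\phi$ induces an isomorphism $\Ker d\nu/\g v\to T_{\phi(v)}(\cx^2)^{[d]}$, which takes $\omega$ to $\omega^{[d]}$.
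\end{proposition}
\begin{proof}
The injective maps $\alpha$ form an open $K$-orbit. Hence each vector in $\Ker d\nu$ is congruent modulo $\g v$ to one in $\Theta=\{\dot v\in\Ker d\nu;\ \dot\alpha=0\}$. For $\dot v\in\Theta$ the maps $\dot X,\dot Y,\dot\imath,\dot\jmath$ commute with $\alpha$, and on the cokernels they induce a solution of the linearisation of \eqref{adhm}. They determine $\dot\beta$, because $\alpha$ is injective.

Conversely, a solution of the linearisation of \eqref{adhm} lifts to even maps commuting with $\alpha$. The corresponding variation of $[X,Y]+[i,j]$ induces zero on both cokernels; for $W$ this holds because $j$ vanishes identically in Theorem \ref{nak}. It is therefore of the form $\{\alpha,\dot\beta\}$. Thus $\Theta$ maps onto the space of linearised solutions, and by \eqref{action} the kernel is $\fU v$. Moreover,
$$\Theta\cap\g v=\fU v+\{\xi v;\ \xi\in\fK,\ [\xi,\alpha]=0\},$$
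and these $\xi$ induce arbitrary endomorphisms of the two cokernels. The isomorphism now follows from Theorem \ref{nak}.

On $\Theta$ the last two terms of \eqref{omega} vanish. The supertrace of an even map commuting with $\alpha$ is the trace of the induced map on the cokernel, so the symplectic forms agree.
\end{proof}

\section{Interlude: complexified hyperk\"ahler quotients}\label{interlude}

We refer to \cite[\S4]{BP} and \cite{JV} for complexified hyperk\"ahler ({\em $\cx$-hyperk\"ahler}) manifolds. A tangent space of such a manifold $M$ has the form $R\otimes S_1$, where, in this section, $(R,\omega)$ is any symplectic vector space. We write its elements as $w(t)=t_0w_0+t_1w_1$. The algebra $\Mat_{2,2}(\cx)=\End S_1$ acts on the second factor, the metric is the quadratic form $\gamma(w)=\omega(w_1,w_0)$, and the $2$-forms
$$\omega_t(w,w')=\omega(w(t),w'(t)),\qquad t\in\cx^2,$$
are closed. Let a complex Lie group $G$ act on $M$ preserving this structure. A moment map is an equivariant map $\mu:M\to\g^\ast\otimes S_2$ whose value at each $t$ is a moment map for $\omega_t$. We write $\check\g\subset T_mM$ for the tangent space to the orbit.

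\begin{definition}
A scheme or complex space $Q$ is a {\em $\cx$-hyperk\"ahler quotient} of $M$ by $G$ if, for some $G$-invariant $c\in\g^\ast\otimes S_2$, the scheme-theoretic fibre $\mu^{-1}(c)$ is a principal $G$-bundle over $Q$. The Zariski tangent space $T=\Ker d\mu/\check\g$ at a point of $Q$ then inherits the forms $\omega_t$. The quotient is {\em nondegenerate} at this point if the horizontal space $\Ker d\mu\cap\check\g^\perp$ maps onto $T$, and its $\Mat_{2,2}(\cx)$-action and metric descend to an action and a nondegenerate metric on $T$.
\end{definition}

At $m\in\mu^{-1}(c)$, the infinitesimal action $\g\to R\otimes S_1$ and its $\omega$-transpose form a complex on $\oP^1$,
\begin{equation}\label{complex}
\g\otimes\sO\stackrel{\kappa}{\longrightarrow}R\otimes\sO(1)\stackrel{\kappa^\ast}{\longrightarrow}\g^\ast\otimes\sO(2),
\end{equation}
and $\kappa^\ast$ induces $d\mu$ on global sections. We denote the three cohomology sheaves, from left to right, by $\sS,\sT,\sQ$.

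A vector $w$ is horizontal exactly when $\omega(z_k,w_l)=0$ for all $z\in\check\g$ and $k,l\in\{0,1\}$. Thus the horizontal space is $R_m\otimes S_1$, where $R_m=H^0((\Ker\kappa^\ast)(-1))\subset R$. Since $\im\kappa$ is globally generated, $H^1((\im\kappa)(-1))=0$, and so
\begin{equation}\label{onto}
R_m\to H^0(\sT(-1))\quad\text{is surjective.}
\end{equation}

The following restriction on reductive quotients will be needed only in \S\ref{reductive}. It does not assume that $\mu$ is a submersion.

\begin{proposition}\label{four}
Let a manifold $Q$ be a $\cx$-hyperk\"ahler quotient by a reductive group. Suppose that at each point of $Q$ the form $\omega_t$ has rank $\frac12\dim Q$ for generic $t$. Then the pullback of $TQ$ to any compact Riemann surface has degree divisible by $4$.
\end{proposition}
\begin{proof}
Fix $m\in\mu^{-1}(c)$. The terms of \eqref{complex} have no $H^1$, so the hypercohomology spectral sequences give exact sequences
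\begin{gather*}
0\to H^1(\sS)\to T\to H^0(\sT)\to0,\\
0\to H^1(\sT)\to\Coker d\mu\to H^0(\sQ)\to0.
\end{gather*}
Let $I$ be the saturation of $\im\kappa$ in $R\otimes\sO(1)$. Then $\Ker\kappa^\ast=I^\perp$, the torsion of $\sT$ is $I/\im\kappa$, and $N=I^\perp/I$ has an $\sO(2)$-valued symplectic form. If $n_k$ is the multiplicity of $\sO(k)$ in $N$, then $n_k=n_{2-k}$.

The form $\omega_t$ is pulled back from the fibre $N_t$ through the surjection $T\to H^0(N)$. The sections of $N$ span the sum of the summands of degree $\geq0$, and the orthogonal of this subbundle is the sum of the summands of degree $\geq3$. Hence $\omega_t$ has rank $n_0+n_1+n_2$. On the other hand,
$$\dim T=h^1(\sS)+h^0(I/\im\kappa)+2(n_0+n_1+n_2)+\sum_{k\geq3}(k+1)n_k.$$
The hypothesis forces $h^1(\sS)=0$, $\im\kappa=I$, and $n_k=0$ unless $0\leq k\leq2$. The action is free, so $h^0(\sS)=0$ as well. Therefore $\sS\simeq\sO(-1)^{\oplus l}$ for some $l$, the rank of $\kappa$ is constant on $\oP^1$, and $\Coker d\mu=H^0(\sS^\ast(2))$ has dimension $4l$.

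Since $\mu^{-1}(c)$ is smooth, $d\mu$ has locally constant rank along it, and so $l$ is locally constant. Thus $\Ker\kappa$ is a vector bundle on $\mu^{-1}(c)\times\oP^1$ of the form $\sB\boxtimes\sO(-1)$, and $\Coker d\mu\simeq\sB^\ast\otimes S_3$. All these bundles are $G$-equivariant. Descending them to $Q$, we get
$$c_1(TQ)=c_1(TM)-c_1(\g)-3c_1(\g^\ast)-4c_1(\sB).$$
The first three terms are torsion classes, because $TM$ has an invariant metric and $G$ is reductive.
\end{proof}

\section{Space curves of arbitrary genus}

We first recall the natural geometry of $\sH$ from \cite{Bi} and \cite[\S3.1]{BP}. A subscheme $C\in\sH$ is a curve exactly when $\pi_\ast\sO_C$ is locally free. For $t\neq0$, its fibre $C_t=\{(x,y);\ [x,y,t]\in C\}$ is then a point of $(\cx^2)^{[d]}$. This identifies the open subscheme of curves with an open subscheme of the scheme of sections of
$$Z_d=\bigl((\cx^2\backslash0)\times(\cx^2)^{[d]}\bigr)/\cx^\ast\longrightarrow\oP^1.$$
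The normal bundle of the section is $N=\pi_\ast\sN_C$, where $\sN_C=\sHom(\sI_C,\sO_C)$, and $\omega^{[d]}$ gives $N\simeq N^\ast(2)$. The {\em natural $2$-forms} on the scheme of curves are the pullbacks of $\omega^{[d]}$ by the maps $C\mapsto C_t$.

For $k=1,2$, let $\sH^k=\sH^k_{d,g}$ be the open set of curves with $h^1(\sN_C(-k))=0$. It is smooth of dimension $4d$. A curve lies in $\sH^1$ if and only if $N$ is globally generated. It lies in $\sH^2$ if and only if $N\simeq\sO(1)^{\oplus2d}$, or equivalently $h^0(\sN_C(-2))=0$. The natural $\cx$-hyperk\"ahler structure of $\sH^2$ is given by $H^0(N)=H^0(N(-1))\otimes S_1$ and by the symplectic form which $\omega^{[d]}$ induces on $H^0(N(-1))$; see \cite[\S3(F)]{HKLR}.

Now let $R$ and $G$ be as in \S\ref{homotopy}. The vector space
$$M=R\otimes S_1$$
is a flat $\cx$-hyperk\"ahler manifold on which $G$ acts linearly, with moment map $\mu(m)(t)=\nu(m(t))$. Thus $\mu^{-1}(0)$ is the scheme of sextuples of matrices, linear in $t$, which satisfy \eqref{hadhm} identically. In particular $\alpha_V,\alpha_W$ are pencils and $X,Y,i,j$ are chain maps of degree $1$.

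\begin{definition}
A point $m\in M$ is {\em stable} if
\begin{itemize}
\item[(S1)] $\alpha_W(t):W_-\to W_+$ is injective for every $t\neq0$;
\item[(S2)] $\alpha_V(t):V_-\to V_+$ is injective for some $t$;
\item[(S3)] $m(t)$ satisfies \eqref{cyclic} for every $t\neq0$.
\end{itemize}
\end{definition}

The stable points form a $G$-invariant Zariski open subset $M^{\rm s}$ of $M$. We set $P=\mu^{-1}(0)\cap M^{\rm s}$. Our main result is the following.

\begin{theorem}\label{main}
For every $d\geq1$ and every $g$ for which it is nonempty, the Hilbert scheme $\sH_{d,g}$ is the $\cx$-hyperk\"ahler quotient of $M^{\rm s}$ by $G$. More precisely:
\begin{itemize}
\item[(i)] there is a natural morphism $\Phi:P\to\sH_{d,g}$ which is a Zariski locally trivial principal $G$-bundle, so that $P/G\simeq\sH_{d,g}$ as schemes;
\item[(ii)] at every curve, the forms $\omega_t$ of the quotient are the natural $2$-forms;
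\item[(iii)] the quotient is nondegenerate exactly along $\sH^2_{d,g}$, and it induces there the natural $\cx$-hyperk\"ahler structure.
\end{itemize}
\end{theorem}
\begin{proof}
{\em Construction of $\Phi$.} Let $m$ be a $T$-point of $P$. By (S1), $L=\Coker\alpha_W$ is a line bundle on $\oP^1\times T$ of degree $d$ on the fibres. By (S2), $F=\Coker\alpha_V$ is $T$-flat, with Hilbert polynomial $dn+b$. The chain maps induce
$$\bar X,\bar Y:F\to F(1),\qquad\bar\imath:L\to F(1),\qquad\bar\jmath:F\to L(1),$$
with $[\bar X,\bar Y]+\bar\imath\bar\jmath=0$. By (S3) and Nakayama's lemma, the image of $\bar\imath$ generates $F(1)$ under $\bar X$ and $\bar Y$.

We claim that $\bar\jmath=0$. On the open set $\Omega\subset\oP^1\times T$ where $\alpha_V$ has rank $a$, the sheaf $F$ is locally free of rank $d$. In local trivialisations our data define a morphism to the scheme of Theorem \ref{nak}, and so $\bar\jmath|_\Omega=0$. Since $\Omega$ is dense in each fibre of $\pr$, it contains all associated points of $\oP^1\times T$. The target of $\bar\jmath$ is a line bundle, and the claim follows.

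Therefore $\bar X$ and $\bar Y$ commute. The sheaf $E=F(1)\otimes L^{-1}$ has Hilbert polynomial $dn+1-g$, and by \S\ref{subschemes} the data $(E,\bar X,\bar Y,\bar\imath)$ define a $T$-point of $\sH$. This is compatible with base change and defines $\Phi$. The group $U$ changes neither the cokernels nor the induced maps, and $K$ replaces them by isomorphic ones. Hence $\Phi$ is $G$-invariant.

{\em Local sections.} Let $(E,x,y,1)$ be the universal data over an affine open set $T\subset\sH$. By Lemma \ref{vanish} and Proposition \ref{beil}, $F=E(d-1)$ and $L=\sO(d)$ are cokernels of injective pencils of ranks $(a,b)$ and $(d,d+1)$. After shrinking $T$ we can trivialise the four bundles, which gives $\alpha$. By Lemma \ref{lift}(i), the maps $x,y:F\to F(1)$ and $1:L\to F(1)$ lift to chain maps $X,Y,i$. Put $j=0$ and $\beta_W=0$. The chain map $[X,Y]$ has degree $2$ and induces zero. By Lemma \ref{lift}(ii) it equals $\{\alpha_V,\beta_V\}$, with $\beta_V$ linear in $t$. We have constructed a section of $\Phi$ over $T$.

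{\em Fibres.} Let $m,m'$ be $T$-points of $P$ with $\Phi(m)=\Phi(m')$. We work locally on $T$. There is an isomorphism $L\to L'$, unique up to a unit on $T$. Once it is chosen, there is a unique isomorphism $F\to F'$ which intertwines $\bar X,\bar Y,\bar\imath$ with $\bar X',\bar Y',\bar\imath'$. By Proposition \ref{beil}, the two isomorphisms come from a unique element of $K(T)$.

After acting by this element we have $\alpha=\alpha'$, and the chain maps $X'-X$, $Y'-Y$, $i'-i$, $j'-j$ all induce zero. By Lemma \ref{lift}(ii), a unique element of $U(T)$ takes $(X,Y,i,j)$ to $(X',Y',i',j')$. After acting by it, \eqref{hadhm} gives $\{\alpha,\beta'-\beta\}=0$, and so $\beta=\beta'$.

Every element of $K\ltimes U$ taking $m$ to $m'$ arises in this way, so such an element is unique up to a scalar. The local elements therefore glue to a unique element of $G(T)$. Thus $G\times P\to P\times_{\sH}P$ is an isomorphism. Together with the local sections, this proves (i).

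{\em The geometry of the quotient.} Let $m\in P$ and $C=\Phi(m)$. If $t\neq0$ and $\alpha_V(t)$ is injective, then $m(t)\in R^\circ$ and
\begin{equation}\label{evaluation}
\phi(m(t))=C_t.
\end{equation}
This identity holds also in families. If $C$ is a curve, it holds for all $t\neq0$, and (ii) follows from Proposition \ref{fibre}.

Continue to assume that $C$ is a curve. The fibre of \eqref{complex} at $t$ has middle cohomology $\Ker d\nu/\g m(t)$, which has dimension $2d$ for every $t\neq 0$. Hence $\kappa$ has constant rank, and Proposition \ref{fibre} gives a symplectic isomorphism $\sT\simeq N$. By \eqref{evaluation}, the restriction of $d\Phi$ to the horizontal space is the composition
$$R_m\otimes S_1\longrightarrow H^0(N(-1))\otimes S_1\longrightarrow H^0(N)=T_C\sH.$$
The first map is surjective by \eqref{onto}, and it respects the $\Mat_{2,2}(\cx)$-actions and the metrics. The second map is multiplication, and its kernel is $H^0(N(-2))$. If $C\in\sH^2$, the second map is an isomorphism, so the quotient is nondegenerate and induces the natural structure. If $C\notin\sH^2$, this kernel is nonzero and contains no nonzero decomposable tensor. It is then not $\Mat_{2,2}(\cx)$-invariant, and the quotient is degenerate.

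Finally, suppose that $C$ is not a curve. Then $\sO_C$ contains a skyscraper sheaf $\cx_z$, and a nonzero map $\sI_C\to\cx_z$ is a nonzero tangent vector to $\sH$. This vector does not deform $C_t$ for $[t]\neq\pi(z)$. By \eqref{evaluation} and Proposition \ref{fibre}, it lies in the kernel of $\omega_t$ for generic $t$, and hence for all $t$. At a nondegenerate point the forms $\omega_t$ have no common kernel. This completes the proof of (iii).
\end{proof}

\begin{remark}
A direct count gives $\dim M-4\dim G=4d-4\bigl(ab+d(d+1)\bigr)$. Thus $\mu$ is not a submersion, even over $\sH^2$; the reduction is of the kind considered in \cite[Prop.~4.7]{BP}. For $g=0$ our matrices are larger than those of \cite{BP}, but they also describe curves with other splitting types of $\pi_\ast\sO_C$, such as the disjoint union of a plane cubic and a line.
\end{remark}

\begin{remark}
Every one-dimensional subscheme of $\oP^3$ misses some line. Hence every Hilbert scheme of one-dimensional subschemes of $\oP^3$, with its singularities and nonreduced components, is covered by open subschemes isomorphic to $P/G$.
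\end{remark}

\subsection{Invariant theory}
We now show that both the stability condition and the scheme structure are determined by semi-invariants of $G$. As is usual for nonreductive groups \cite{BDHK}, the quotient is the image of the semistable locus in a $\Proj$, and need not be all of it.

Consider the characters $\lambda=(\det W_+)(\det W_-)^{-1}$ and
$$\chi_n=(\det V_+)^{n+1}(\det V_-)^{-n}\lambda^{-(b+nd)},\qquad\delta=(\det W_+)^d(\det W_-)^{-(d+1)}$$
of $K\ltimes U$, all trivial on $U$. The last two are trivial on the scalars, so $\chi=\chi_n\delta^l$ is a character of $G$. Let $A$ be the coordinate ring of the affine scheme $\mu^{-1}(0)\subset M$, and let $A_k\subset A$ consist of those $f$ which satisfy $f(\eta m)=\chi(\eta)^kf(m)$ for all $\eta\in G$.

\begin{theorem}\label{git}
Let $n$ be sufficiently large, and let $l$ be sufficiently large in terms of $n$. A point of $\mu^{-1}(0)$ is stable if and only if some $f\in A_k$ with $k>0$ does not vanish at it. The resulting morphism $P\to\Proj\bigoplus_{k\geq0}A_k$ is the composition of $\Phi$ and an open immersion of $\sH_{d,g}$.
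\end{theorem}
\begin{proof}
{\em Stable points.} Let $\Delta$ be the determinant of the map
$$W_-\otimes H^1(\sO(-d-2))\to W_+\otimes H^1(\sO(-d-1))$$
induced by $\alpha_W$. It is a semi-invariant of weight $\delta$. It is nonzero exactly when the kernel and the cokernel of $\alpha_W$ have no cohomology after twisting by $\sO(-d-1)$, and this is equivalent to (S1).

Over $\{\Delta\neq0\}\subset\mu^{-1}(0)$ we have $L=\sO(d)\boxtimes\Lambda$ for an equivariant line bundle $\Lambda$, with $W_+\simeq S_d\otimes\Lambda$ and $W_-\simeq S_{d-1}\otimes\Lambda$. Taking determinants identifies $\Lambda$ with the character $\lambda$. Over $P$, the cokernel of $\alpha:V_-\otimes S_{n-1}\to V_+\otimes S_n$ is $\pr_\ast E(n+d-1)\otimes\Lambda$. Hence the line bundle on $\sH$ associated to $\chi$ is $\sL=\det\pr_\ast E(n+d-1)$. For large $n$ it is ample, by Grothendieck's embedding of the Hilbert scheme in a Grassmannian.

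To a monomial $w\in S_d$ and a monomial $x^ey^{e'}h(t)$ of degree $n-1$ we associate the map $hX^eY^{e'}i(w\otimes\cdot):\Lambda\to V_+\otimes S_n$, defined on $\{\Delta\neq0\}$. It is $K$-equivariant. By \eqref{action} and \eqref{hadhm}, $U$ changes it by a map which factors through $\alpha$. Any $b+nd$ such maps, together with $\alpha$, form a square matrix
$$(V_-\otimes S_{n-1})\oplus\Lambda^{\oplus(b+nd)}\to V_+\otimes S_n,$$
whose determinant is therefore a semi-invariant of weight $\chi_n$.

Take $n\geq d$ so large that forms of degree $n-1$ surject onto $H^0(\sO_C(n-1))$ for all $C\in\sH$. The multiplication $S_d\otimes H^0(E(n-1))\to H^0(E(n+d-1))$ is also surjective, since $H^1(E(n-2))=0$. Thus one of our finitely many determinants is nonzero at any given point of $P$. For large $l$, their products with $\Delta^l$ extend to elements of $A_1$. Indeed, after clearing denominators, the failure of semi-invariance is an element of $\cx[G]\otimes A$ which is killed by a further power of $\Delta$.

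{\em Unstable points.} We adapt the numerical criterion of King \cite{King}. Let $m\in\mu^{-1}(0)$, and suppose that a graded subspace $D'=V'\oplus W'$, with dimensions $v'_\pm,w'_\pm$, is invariant under all components of $m$. Let $\eta_z\in K$ act by $z\in\cx^\ast$ on $D'$ and trivially on a complement. Then $\eta_zm$ has a limit as $z\to0$, and $\chi(\eta_z)=z^\theta$, where
$$\theta=(n+1)v'_+-nv'_--(b+nd)(w'_+-w'_-)+l\bigl(dw'_+-(d+1)w'_-\bigr).$$
If $\theta<0$, it follows that every $f\in A_k$, $k>0$, vanishes at $m$.

The same conclusion holds under weaker assumptions on $D'$: that it is a subpencil, that the quotient pencil $D''$ is injective, and that $\bar X,\bar Y,\bar\imath,\bar\jmath$ preserve the image of the cokernel of $D'$ in $F\oplus L$. Indeed, the chain maps $D'\to D''$ defined by $X,Y,i,j$ then induce zero. By Lemma \ref{lift}(ii) they can be made zero by acting with an element of $U$. The last equation in \eqref{hadhm} and the injectivity of $D''$ then show that $\beta$ also preserves $D'$.

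By Kronecker's classification \cite[Ch.~XII]{Gan}, a pencil is a direct sum of blocks of three kinds: (I) of ranks $(k+1,k)$, with zero cokernel; (II) of ranks $(k,k)$, injective with torsion cokernel; (III) of ranks $(k,k+1)$, injective at every $t\neq0$. Suppose that $m$ is not stable.
\begin{itemize}
\item If (S1) fails, let $D'$ be the sum of the blocks of kinds (I) and (II) in $V$ and in $W$. Its cokernel is the torsion of $F\oplus L$. We have $w'_-\geq w'_+$ and $w'_->0$, so $\theta<0$ for large $l$.
\item If (S2) fails, let $D'$ be the sum of the blocks of kind (I) in $V$. Then $\theta\leq b-n$, which is negative for large $n$.
\item If only (S3) fails, then $\bar\imath$ generates a proper subsheaf $F_1\subset F$. By Lemma \ref{vanish}, $F_1$ defines a subpencil $V'\subset V$ whose quotient is the pencil of $F/F_1$. For $D'=V'\oplus W$ we get $\theta=-h^0((F/F_1)(n))<0$.
\end{itemize}
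This proves the first statement.

{\em The open immersion.} An element $f\in A_k$, $k>0$, defines a section of $\sL^k$. Let $\sH_f$ be the locus where this section is nonzero. We have shown that the affine open set $\{f\neq0\}\subset\mu^{-1}(0)$ is $\Phi^{-1}(\sH_f)$. Clearing denominators as above, the coordinate ring of the standard open set $D_+(f)$ of the $\Proj$ is $A[f^{-1}]^G$. By Theorem \ref{main}(i), this ring is $\Gamma(\sH_f,\sO)$. Hence $\sH_f$, which is the preimage of $D_+(f)$, maps isomorphically to $D_+(f)$ whenever it is affine.

It remains to see that the affine sets $\sH_f$ cover $\sH$. Given $C$, choose $f_0\in A_1$ which is nonzero at $C$. Since $\sL$ is ample, some positive power of it has a section $f_1$ with $\sH_{f_1}$ affine and $C\in\sH_{f_1}\subset\sH_{f_0}$. For large $e$, the restriction of $f_0^ef_1$ to $\{f_0\neq0\}$ extends to an element $f$ of some $A_k$, and $\sH_{f_0f}=\sH_{f_1}$.
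\end{proof}

\subsection{Real structures}
Let $\sigma(x,y,t_0,t_1)=(-\bar y,\bar x,-\bar t_1,\bar t_0)$; in this subsection the bar is complex conjugation. If $C\in\sH$ is $\sigma$-invariant, then $f\mapsto\overline{f\circ\sigma^{-1}}$ defines an antilinear map of $H^0(\sO_C(n))$ with square $(-1)^n$. For large odd $n$ this shows that $dn+1-g$ is even. Thus $\sH^\sigma$ is empty unless $d+g$ is odd (cf.\ \cite[Prop.~5.9]{BP} for $g=0$).

Let $d+g$ be odd. By \eqref{ab}, we can choose antilinear maps $\tau$ of the four spaces $V_\pm,W_\pm$, with $\tau^2=(-1)^d$ on $V_-,W_+$ and $\tau^2=(-1)^{d-1}$ on $V_+,W_-$. Write $\psi^\tau=\tau\psi\tau^{-1}$ and define
$$J(\alpha,\beta,X,Y,i,j)=(\alpha^\tau,\beta^\tau,-Y^\tau,X^\tau,i^\tau,j^\tau).$$
Then $J^2=-1$ and $\omega(Jv,Jv')=\overline{\omega(v,v')}$. The formula $(\sigma m)(\sigma t)=J(m(t))$ defines an antilinear involution of $M$, whose fixed set $M^\sigma\simeq R$ is a flat pseudo-hyperk\"ahler space. This involution preserves $M^{\rm s}$ and $P$, and it commutes with $\Phi$. It is compatible with the involution $\sigma$ of $G$ given by $\eta\mapsto\eta^\tau$ on $K$ and by $(p,q,r,s)\mapsto(-q^\tau,p^\tau,r^\tau,s^\tau)$ on $U$.

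\begin{theorem}\label{real}
Let $d+g$ be odd. Then $\Phi$ identifies $P^\sigma/G^\sigma$ with $\sH_{d,g}^\sigma$. The pseudo-hyperk\"ahler manifold $(\sH^2_{d,g})^\sigma$ is isomorphic to the nondegenerate locus of the hyperk\"ahler quotient of $(M^{\rm s})^\sigma$ by $G^\sigma$.
\end{theorem}
\begin{proof}
Let $C$ be $\sigma$-invariant. Real and quaternionic structures on a complex vector space are unique up to isomorphism. We can therefore identify $V_-,V_+,W_-,W_+$ with $H^0(\sO_C(d-2))$, $H^0(\sO_C(d-1))$, $S_{d-1}$, $S_d$ so that $\tau$ becomes the natural antilinear map. The pencils of Proposition \ref{beil} then satisfy $\alpha(\sigma t)=\alpha(t)^\tau$.

Let $m\in\Phi^{-1}(C)$ have this $\alpha$, with $X,Y,i$ inducing $x,y,1$. The same is then true of $\sigma m$, so that $\sigma m=um$ with $u\in U$. The action is free, so $\sigma(u)=-u$, and the point $(u/2)m$ is $\sigma$-invariant. Thus $P^\sigma\to\sH^\sigma$ is onto. By freeness its fibres are $G^\sigma$-orbits. The last statement follows by restricting Theorem \ref{main}(iii) to the fixed sets.
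\end{proof}

The whole construction is defined over $\oR$. The same argument, applied to ordinary complex conjugation, presents the hypersymplectic manifold of conjugation-invariant curves in $\sH^2_{d,g}$ as a quotient of a space of real matrices, with no condition on the parity of $d+g$.

\section{Reductive groups do not suffice}\label{reductive}

We shall apply Proposition \ref{four} to two compact families of multiple lines. Let $\Sigma_k$ be the space of forms of degree $k$ in $x,y$, so that $\pi_\ast\sO_Z=\bigoplus_k\Sigma_k\otimes\sO(-k)$. Let $e\in\{0,1\}$, $n=e+2$ and $\Gamma=\oP^1$. Choose a surjection $\varphi:\Sigma_n\otimes\sO\to\sO(e,1)$ on $\oP^1\times\Gamma$. It exhibits
\begin{equation}\label{family}
E=\bigoplus_{k<n}\Sigma_k\otimes\sO(-k,0)\;\oplus\;\sO(-2,1)
\end{equation}
as a graded quotient algebra of $\pi_\ast\sO_{Z\times\Gamma}$. We obtain a family of curves, parametrised by $\Gamma$ and supported on the line $x=y=0$. It has $(d,g)=(4,1)$ if $e=0$, and $(d,g)=(7,4)$ if $e=1$.

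\begin{lemma}\label{six}
Both families lie in $\sH^1$, and the pullback of $T\sH^1$ to $\Gamma$ has degree $-6$.
\end{lemma}
\begin{proof}
Fix a curve $C$ in the family. The graded ideal $\pi_\ast\sI_C$ lies in degrees $\geq n$, and $E$ lies in degrees $\leq n$. Hence $N=\bigoplus_{w\geq0}N^{(w)}$, where $N^{(w)}$ consists of the homomorphisms which lower the degree by $w$. If $e=0$, the ideal of $C_t$ does not depend on $t$. Then $N^{(w)}$ is a sum of copies of $\sO(w)$, and $N$ is globally generated.

Let $e=1$. The symplectic form has weight $2$ under scaling of $(x,y)$, so $N^{(2-w)}\simeq(N^{(w)})^\ast(2)$, and only $w=0,1,2$ occur. The part of degree $3$ of the ideal is $\sI_3\simeq\sO(-3)^{\oplus2}\oplus\sO(-4)$. Therefore
$$N^{(0)}=\sHom(\sI_3,\sO(-2))\simeq\sO(1)^{\oplus2}\oplus\sO(2),\qquad N^{(2)}\simeq\sO(1)^{\oplus2}\oplus\sO.$$

To treat $N^{(1)}$, we note that $\Sigma_1\cdot\Ker\varphi_t=\Sigma_4$ unless $\varphi_t$ is proportional to evaluation at a point. Indeed, let $0\neq\psi\in\Sigma_4^\ast$ annihilate $\Sigma_1\cdot\Ker\varphi_t$. All functionals $\psi(z\,\cdot)$, $z\in\Sigma_1$, are multiples of $\varphi_t$, so one with $z\neq0$ vanishes. Then $\psi$, and hence $\varphi_t$, is proportional to evaluation at the zero of $z$.

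As $t$ varies, $[\varphi_t]$ traces a line, while the evaluations form a twisted cubic. So $\sI_3$ generates the ideal for generic $t$, and $N^{(1)}$ is a subsheaf of $\sHom(\sI_3,\Sigma_2\otimes\sO(-2))$. Its summands therefore have degree at most $2$, and by self-duality at least $0$. Again $N$ is globally generated.

By Theorem \ref{nak}, the bundle $N$ on $\oP^1\times\Gamma$ is the only cohomology of the complex
$$\sEnd E\to\sEnd E(1,0)^{\oplus2}\oplus E\oplus E^\ast(2,0)\to\sEnd E(2,0).$$
The terms involving $\sEnd E$ cancel in the Chern character, so $\ch N=\ch E+\ch E^\ast(2,0)$. The pullback of $T\sH^1$ is the derived direct image of $N$ on $\Gamma$, whose degree depends only on $\ch N$. The derived direct image of $\sO(k,l)$ has degree $(k+1)l$. By \eqref{family}, only $\sO(-2,1)$ and $\sO(4,-1)$ contribute, and the total is $-1-5=-6$.
\end{proof}

We also need two results of Larson \cite[\S1]{Lar}. A general Brill-Noether curve in $\oP^3$ satisfies $h^1(\sN(-1))=0$ unless $(d,g)=(6,4)$. It satisfies $h^1(\sN(-2))=0$ unless $(d,g)$ is one of $(4,1)$, $(5,2)$, $(6,2)$, $(6,4)$, $(7,5)$, $(8,6)$. For $d\geq g+3$, a general Brill-Noether curve is a general member of the irreducible family of smooth connected curves with $h^1(\sO_C(1))=0$.

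\begin{theorem}\label{nonred}
Suppose that $g\geq0$ and $d\geq g+7$, or that $(d,g)$ is $(4,1)$ or $(7,4)$. Then neither $\sH_{d,g}$ nor the manifold $\sH^1_{d,g}$, with its natural $2$-forms, is a $\cx$-hyperk\"ahler quotient of any $\cx$-hyperk\"ahler manifold by a reductive group. For $(d,g)=(7,4)$, the same holds for a component of $\sH^1_{7,4}$ whose general member is a smooth, connected, cohomologically stable curve.
\end{theorem}
\begin{proof}
An open subset of a quotient is again a quotient, so it is enough to consider $\sH^1$. There $N$ is globally generated, and the natural $2$-forms have rank $2d=\frac12\dim\sH^1$. For $(4,1)$ and $(7,4)$ the first statement now follows from Proposition \ref{four} and Lemma \ref{six}.

If $d\geq g+7$, choose a smooth curve of degree $d-4$ and genus $g$ with $h^1(\sN(-1))=0$. After a general projective transformation it lies in $Z$ and misses the line $x=y=0$. Its unions with the curves of the family with $e=0$ form a family in $\sH^1_{d,g}$. The tangent bundle still has degree $-6$ on this family, and Proposition \ref{four} applies again.

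It remains to describe the component $Q$ of $\sH^1_{7,4}$ containing the family with $e=1$. The evaluation map $Q\times\oP^1\to Z_7$ is a submersion. Hence the section corresponding to a general $C\in Q$ meets the divisor of nonreduced subschemes transversally, and only at subschemes consisting of one double point and five simple points. Near such a double point, after a linear change of $(x,y)$, the curve is given by $x^2+c_1x+c_2=0$ and $y=c_3x+c_4$. Here the $c_k$ are local functions on $\oP^1$, and $c_1^2-4c_2$ has a simple zero. Thus $C$ is smooth. By \eqref{family} and semicontinuity, $h^0(\sO_C)=1$ and $h^1(\sO_C(1))=0$. Therefore $C$ is a general Brill-Noether curve of degree $7$ and genus $4$, and so it is cohomologically stable.
\end{proof}

\begin{remark}
The families used here lie outside $\sH^2$. The argument does not decide whether the open subset $\sH^2_{d,g}$, taken by itself, is always a quotient of an open subset of a flat space by a reductive group.
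\end{remark}

\end{document}
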